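\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\ev}{ev}
\newcommand{\QH}{QH^*}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

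\begin{document}

\title{A Lefschetz theorem for small quantum cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $Y$ be a nonsingular Fano hypersurface in a Fano manifold $X$ of Picard
  number one. We show that the small quantum cohomology rings of $X$ and $Y$
  become isomorphic when the hyperplane class is inverted, after an explicit
  shift if $Y$ has index one. This proves a conjecture of Galkin, Leung, Li,
  and Xiong in a stronger form. When $Y$ is very ample, we determine the whole
  quantum cohomology algebra of $Y$, including the products of vanishing
  classes. It follows that, for $X$ other than a projective space or a quadric,
  this algebra is semisimple exactly when $Y$ has degree one, the dimension of
  $X$ is less than twice its index, and the quantum cohomology of $X$ is
  semisimple with $c_1(X)$ invertible. The comparison of the two rings is proved
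  for any Picard number.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

\subsection{Quantum cohomology}

Let $X$ be a complex Fano manifold of dimension $n \geq 2$ and Picard number
one. Let $h \in H^2(X)$ be the class of the ample generator of the Picard group,
and define the index $r$ by $c_1(X) = rh$. The small quantum cohomology
ring\footnote{Cohomology has complex coefficients, and odd classes are included.
A class in $H^k(X)$ is given degree $k/2$.}
\[
  \QH(X) = \big( H^*(X) \otimes \C[Q] \,,\, \star \big)
\]
is graded, with $\deg Q = r$; see \cite{FP}. Setting $Q=1$ gives a finite
dimensional algebra $A(X)$. It is called semisimple if it is a product of copies
of $\C$.

\begin{defn}\label{defn:rad}
  The \textbf{radical} $\Rad(X) \subset A(X)$ is the generalized kernel of
  quantum multiplication by $h$. Its orthogonal complement for the Poincar\'e
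  pairing is denoted by $A_\perp(X)$, and
  \[
    A^0_\perp(X) = A_\perp(X) \cap \bigoplus_{k \geq 0} H^{2kr}(X) \,.
  \]
\end{defn}

Quantum multiplication by $h$ is self-adjoint. Therefore
\[
  A(X) = A_\perp(X) \times \Rad(X)
\]
is a product of algebras, with $h$ invertible in the first factor and nilpotent
in the second. The radical, a term taken from \cite{GLLX}, is in general
different from the nilradical.

\subsection{Hypersurfaces: the invertible factor}

Let $j : Y \hookrightarrow X$ be a nonsingular hypersurface of class $eh$, where
$1 \leq e < r$, and set
\[
  s = r-e \,.
\]
We record curves in $Y$ by their degree with respect to $h$. Then $\QH(Y)$ is an
algebra over $\C[q]$ with $\deg q = s$. For $n \geq 4$, the variety $Y$ has
Picard number one and index $s$, so this is the usual small quantum cohomology
ring. Define
\[
  \wt h = j^*h + w q \ \in \QH(Y) \,, \qquad
  w = \begin{cases}
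    e! \, \langle \psi^{e-1} \pt \rangle^X_{0,1} & \text{if $s=1$,} \\
    0 & \text{if $s \geq 2$.}
  \end{cases}
\]
The bracket is the one-point descendant invariant of $X$ of genus 0 and degree
1. The algebras $A(Y)$, $\Rad(Y)$, $A_\perp(Y)$, and $A^0_\perp(Y)$ are defined
as above, with $(q, \wt h, s)$ in place of $(Q,h,r)$.

Galkin, Leung, Li, and Xiong conjectured, for $n \geq 4$, that there is a
natural injective homomorphism of algebras
\[
  A^0_\perp(X) \to A^0_\perp(Y)
\]
which intertwines multiplication by $h^r$ and by $(j^*h)^s$, up to a dilation
when $e>1$ and a shift when $s=1$ \cite[Conj.~1.13]{GLLX}. In our notation the
shift has been built into $\wt h$, and hence into the radical of $Y$. We prove
that the homomorphism exists and is in fact bijective.

\begin{thm}\label{thm:main}
  There is a canonical isomorphism of algebras
  \[
    A^0_\perp(X) \xrightarrow{\ \sim\ } A^0_\perp(Y)
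  \]
  which takes quantum multiplication by $e^e h^r$ to quantum multiplication by
  $\wt h^s$. The characteristic polynomials of $h$ on $A(X)$ and of $\wt h$ on
  $A(Y)$ are
  \[
    t^{\dim \Rad(X)} \, p(t^r)
    \qquad \text{and} \qquad
    t^{\dim \Rad(Y)} \, e^{eN} p(t^s/e^e)
  \]
  for the same monic polynomial $p$, of degree $N = \frac1r \dim A_\perp(X)$.
  The algebra $A_\perp(Y)$ is semisimple if and only if $A_\perp(X)$ is
  semisimple.
\end{thm}

Here and below, powers are quantum powers. Nothing is assumed about the linear
system of $Y$, and $H^*(X)$ need not be generated by $h$.

The closest earlier result is due to Galkin and Iritani and is stated in
\cite[Prop.~1.10]{GLLX}. They construct a ring homomorphism $\QH(X) \to \QH(Y)$
through the twisted quantum cohomology of $X$. For $s \geq 2$, they show that
$h^r$ and $\wt h^s$ have the same set of non-zero eigenvalues up to dilation. We
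also pass through the twisted theory, using the theorem of Coates and Givental
\cite{CG}. The additional work is to find the exact kernel and to control the
cohomology of $Y$ which does not come from $X$.

\subsection{Hypersurfaces: the radical}

The Lefschetz theorems give an orthogonal decomposition
\begin{equation}\label{eqn:ambvan}
  H^*(Y) = H^*_\amb(Y) \oplus V \,,
\end{equation}
where $H^*_\amb(Y)$ is the image of $j^*$ and $V \subset H^{n-1}(Y)$ is the
vanishing cohomology \cite[\S 2.3]{Voi}. Let
\[
  R = \Rad(Y) \cap H^*_\amb(Y) \,, \qquad
  T = \frac{\QH(X) \otimes_{\C[Q]} \C[[Q]]}{\langle Q - e^e h^e \rangle} \,.
\]

\begin{thm}\label{thm:radical}
  We have $\Rad(Y) = R \oplus V$. The algebra $T$ is local, $R$ is the quotient
  of $T$ by the annihilator of $h$, and
  \[
    \dim R = \dim \Rad(X) + eN - b_n(X) - b_{n-1}(X) \,.
  \]
  Furthermore, the following hold.\smallskip

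  \noindent{\rm(a)} If $R = 0$, then $V = 0$.\smallskip

  \noindent{\rm(b)} If $\dim R = 1$ and $Y$ is very ample, then $\Rad(Y)$ is
  semisimple.\smallskip

  \noindent{\rm(c)} If $\dim R \geq 2$ and $Y$ is very ample, then the maximal
  ideal of $R$ annihilates $V$, and
  \[
    \alpha \star \alpha' = \Big( \int_Y \alpha \cup \alpha' \Big) \, \xi
    \qquad \text{for all } \alpha, \alpha' \in V \,,
  \]
  where $\xi$ is the element of the socle of $R$ with $\int_Y \xi = 1$.
\end{thm}

For complete intersections in projective space, the ring structure goes back to
Beauville \cite{Bea} and Givental \cite{Giv}. The products of primitive classes
in that setting are treated in \cite{Hu} and \cite[\S 5.2]{BP}, and
hypersurfaces of index one are treated in \cite{She}.

\subsection{Semisimplicity}

By \cite{KO}, the inequality $r \geq n$ holds only for projective spaces and
quadrics. In all other cases, the semisimplicity of $A(Y)$ can be tested on $X$.

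\begin{thm}\label{thm:ss}
  Assume that $r<n$. If $A(Y)$ is semisimple, then
  \begin{enumerate}
    \item[(i)] $e=1$,
    \item[(ii)] $n < 2r$,
    \item[(iii)] $A(X)$ is semisimple and $h$ is invertible in $A(X)$.
  \end{enumerate}
  Conversely, these conditions imply that $A(Y)$ is semisimple, provided that
  $Y$ is very ample in the boundary case $n = 2r-1$.
\end{thm}

Projective spaces and quadrics have semisimple quantum cohomology. Hence
semisimplicity always passes from $Y$ to $X$.

Hyperplane sections of Grassmannians and of (co)adjoint varieties were treated
case by case in \cite{BeP, GLLX}. The classification for all flag varieties of
Picard number one in \cite[Prop.~1.8]{GLLX} is conditional on
\cite[Conj.~1.7]{GLLX}, which says that a hyperplane section of such a variety
is of Hodge--Tate type exactly when $n<2r$. (A proof of that statement is
announced there, but not included.) Theorem~\ref{thm:ss} derives the same
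inequality directly from semisimplicity, with no homogeneity assumption.

\begin{cor}\label{cor:linear}
  Assume that $r<n$, that $h$ is very ample, and that $X$ satisfies {\rm(iii)}.
  A nonsingular Fano linear section of $X$ of codimension $k \geq 1$ and
  dimension at least $3$ has semisimple small quantum cohomology if and only if
  \[
    k \leq 2r-n \,.
  \]
\end{cor}

For example, the bound is $k \leq 4$ for $\Gr(2,2m+1)$ and $k \leq 6$ for the
spinor tenfold; see Section~\ref{sec:examples}.

\subsection{Arbitrary Picard number}\label{sec:general}

The results above are deduced from a comparison of graded rings which holds more
generally. Let $X$ be any nonsingular projective variety of dimension $n \geq
2$, and let $j : Y \hookrightarrow X$ be a nonsingular divisor of class $y$.
Assume that
\[
  y \quad \text{and} \quad c_1(X) - y \quad \text{are both ample.}
\]
Curve classes $\beta$ range over the points of $H_2(X,\Z)/\text{torsion}$ in the
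cone of curves of $X$. Invariants of $Y$ are summed over all classes with image
$\beta$. The Novikov variables of $X$ and $Y$ are written $Q^\beta$ and
$q^\beta$, with
\[
  \deg Q^\beta = c_1(X) \cdot \beta \,, \qquad
  \deg q^\beta = (c_1(X)-y) \cdot \beta \,.
\]
Let $\Lambda = \C[q^\beta]$ be the monoid algebra, and define
\[
  w_\beta = \begin{cases}
    (y \cdot \beta)! \, \langle \psi^{y \cdot \beta - 1} \pt \rangle^X_{0,\beta}
    & \text{if $\deg q^\beta = 1$,} \\
    0 & \text{otherwise,}
  \end{cases}
  \qquad
  \wt y = j^*y + \sum_\beta (y \cdot \beta) \, w_\beta \, q^\beta \,.
\]
Finally, consider the graded $\Lambda$-algebra
\[
  B = \frac{\QH(X) \otimes_\C \Lambda}
  {\langle Q^\beta - q^\beta \, y^{y \cdot \beta} \rangle} \,.
\]

\begin{thm}\label{thm:general}
  There is a canonical homomorphism of graded $\Lambda$-algebras $\Phi : B \to
  \QH(Y)$, which reduces to $j^*$ at $q=0$ and sends $y$ to $\wt y$, with the
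  following properties.\smallskip

  \noindent{\rm(a)} The image of $\Phi$ is $H^*_\amb(Y) \otimes \Lambda$, and
  its kernel is the annihilator of $y$.\smallskip

  \noindent{\rm(b)} We have $\wt y \star \alpha = 0$ for every vanishing class
  $\alpha \in V$.\smallskip

  \noindent{\rm(c)} $\Phi$ induces an isomorphism of graded rings
  \[
    \QH(X)[y^{-1}] \xrightarrow{\ \sim\ } \QH(Y)[\wt y^{\,-1}] \,, \qquad
    Q^\beta \mapsto q^\beta \, \wt y^{\,y \cdot \beta} \,.
  \]
\end{thm}

When $X$ is toric, a description of the type (a) was given by Mann and Mignon
\cite{MM}. A comparison of the twisted and ambient quantum $D$-modules for
general $X$ can be found in \cite{IMM}.


\section{The twisted quantum product}\label{sec:twisted}

\subsection{$J$-functions}

Until Section~\ref{sec:pic1} we work in the setting of
Section~\ref{sec:general}. Let $L = \mathcal O_X(Y)$ and $H = H^*(X)$. Choose a
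homogeneous basis $\{\gamma_i\}$ of $H$, write $\tau = \sum t_i \gamma_i$, and
let $\partial_a$ denote the derivative in the direction $a \in H$. Signs for odd
classes follow the Koszul rule. Equivalently, we may take coefficients in an
exterior algebra and treat all classes as even.

The $J$-function of $X$ is
\[
  J(\tau,z) = z + \tau + \sum_{\beta,k} \frac{Q^\beta}{k!} \,
  (\ev_{k+1})_* \left( \frac{\ev_1^*\tau \cdots \ev_k^*\tau}{z-\psi_{k+1}}
  \cap [\Mb_{0,k+1}(X,\beta)]^\vir \right) \,,
\]
with unstable terms omitted. Write $J = \sum Q^\beta J_\beta$, so that $J_0 = z
\exp(\tau/z)$. If $\star_\tau$ is the big quantum product and $D \in H^2(X)$,
then
\begin{equation}\label{eqn:qde}
  z \partial_a \partial_b J = \partial_{a \star_\tau b} J \,, \qquad
  z \partial_D J_\beta = (D + z \, D \cdot \beta) \, J_\beta \,.
\end{equation}

Since $L$ is ample, its pullback to the domain of any genus 0 stable map $u : C
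\to X$ is globally generated and has no higher cohomology. The spaces
$H^0(C,u^*L)$ therefore form a vector bundle $E$ of rank $y \cdot \beta + 1$.
Let $E' \subset E$ be the subbundle of sections vanishing at the last marked
point. The twisted $J$-function $J^\tw$ and the twisted product $\bullet_\tau$
are obtained from $J$ and $\star_\tau$ by replacing $Q^\beta$ with $q^\beta$ and
inserting $\ctop(E')$ before pushing forward along the last evaluation map. The
product $\bullet_\tau$ is associative and commutative in the graded sense, has
unit $1$, and satisfies the string and divisor equations. The equations
\eqref{eqn:qde} hold for $J^\tw$ and $\bullet_\tau$. See \cite{Pan, CG, IMM} for
these facts.

Let $\bullet = \bullet_0$. Since $E'$ has rank $y \cdot \beta$, the ring
\[
  \QH_\tw = (H \otimes \Lambda \,,\, \bullet)
\]
is graded. Define an invertible operator $S(\tau,z)$ by
\[
  S(\tau,z) \, a = \partial_a J^\tw(\tau,z) \,.
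\]
The string equation gives $J^\tw = z \, S(\tau,z) \, 1$.

\subsection{The mirror map}

Set
\[
  F_\beta(x) = \prod_{k=1}^{y \cdot \beta} (x + kz) \,, \qquad
  I(\tau,z) = \sum_\beta q^\beta \, F_\beta(y) \, J_\beta(\tau,z) \,,
\]
where $F_\beta(y)$ acts by cup product. We use the quantum Lefschetz theorem in
the following form.

\begin{thm}[Coates, Givental]\label{thm:CG}
  There are series $\sigma(\tau) \in H[[q,t]]$ and $c(\tau,z) \in H[z][[q,t]]$,
  equal to $0$ and $1$ at $q=t=0$, such that
  \begin{equation}\label{eqn:CG}
    I(\tau,z) = z \, S(\sigma(\tau),z) \, c(\tau,z) \,.
  \end{equation}
\end{thm}

Indeed, \cite[Thm.~2]{CG} places $I$, with $y$ replaced by $y+\lambda$ in the
argument of $F_\beta$, on the Lagrangian cone of the theory twisted by the
equivariant Euler class of $L$. Every point of this cone has the form
\eqref{eqn:CG}. To first order in $\sigma$ and $c-1$, and at $q=0$, the right
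side of \eqref{eqn:CG} equals $zc + \sigma$. The terms of \eqref{eqn:CG} with
non-negative powers of $z$ therefore determine $\sigma$ and $c$ recursively. The
equivariant versions of $I$ and $S$ are regular at $\lambda=0$, so the same
holds for $\sigma$ and $c$, and we may set $\lambda = 0$.

\begin{lemma}\label{lemma:phi}
  For $a \in H$, let $\varphi(a) = (\partial_a \sigma)(0)$.\smallskip

  \noindent{\rm(a)} The map $\varphi : H \to H \otimes \Lambda$ preserves
  degrees and is the identity at $q=0$.\smallskip

  \noindent{\rm(b)} We have $c(0,z)=1$, and $\sigma(0)$ is a multiple of $1 \in
  H$.\smallskip

  \noindent{\rm(c)} We have $\varphi(D) = D + \sum_\beta (D \cdot \beta) \,
  w_\beta \, q^\beta$ for $D \in H^2(X)$.
\end{lemma}
\begin{proof}
  Set $\deg z = 1$ and $\deg t_i = 1 - \deg \gamma_i$. Then $I$ has degree 1 and
  $S$ has degree 0, so $\sigma$ has degree 1 by uniqueness. Hence $\varphi(a)$
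  is homogeneous of the same degree as $a$, and in particular polynomial in $q$.
  At $q=0$ we have $I = J^\tw$, so $\sigma = \tau$ there. This proves (a).

  For $\beta \neq 0$, the class $F_\beta(y) J_\beta(0,z)$ is homogeneous of
  degree $1 - \deg q^\beta \leq 0$. It involves only negative powers of $z$,
  except for a constant term in $H^0(X)$ when $\deg q^\beta = 1$. Pairing with
  the point class shows that this constant is $w_\beta$. The divisor equation
  now gives
  \[
    I(D,z) = z + D + \sum_\beta w_\beta \, q^\beta \exp(D \cdot \beta)
    + O(z^{-1}) \,.
  \]
  Since $z \, S(\sigma,z) \, 1 = z + \sigma + O(z^{-1})$, the recursion yields
  \[
    c(D,z) = 1 \,, \qquad
    \sigma(D) = D + \sum_\beta w_\beta \, q^\beta \exp(D \cdot \beta) \,.
  \]
  Parts (b) and (c) follow.
\end{proof}

\subsection{A presentation of the twisted ring}

\begin{prop}\label{prop:B}
  The map $\varphi$ extends to an isomorphism of graded $\Lambda$-algebras
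  \[
    \varphi : B \xrightarrow{\ \sim\ } \QH_\tw \,.
  \]
\end{prop}
\begin{proof}
  Fix $a,b \in H$ and write $a \star_\tau b = \sum_{\beta,i} Q^\beta
  C_{\beta,i}(\tau) \, \gamma_i$. By the first equation of \eqref{eqn:qde},
  \[
    z \partial_a \partial_b J_{\beta''} =
    \sum_{\beta+\beta'=\beta''} \sum_i C_{\beta,i}(\tau) \,
    \partial_{\gamma_i} J_{\beta'} \,.
  \]
  Multiply by $q^{\beta''} F_{\beta''}(y)$ and sum over $\beta''$. Using
  \[
    F_{\beta+\beta'}(y) = F_\beta(y + z \, y \cdot \beta') \, F_{\beta'}(y)
  \]
  and the second equation of \eqref{eqn:qde}, we find
  \begin{equation}\label{eqn:Ide}
    z \partial_a \partial_b I = \sum_{\beta,i} q^\beta \, C_{\beta,i}(\tau) \,
    F_\beta(z \partial_y) \, \partial_{\gamma_i} I \,.
  \end{equation}

  Consider the operators $\nabla_a = z \partial_a + (\partial_a \sigma)
  \bullet_\sigma$ on $H[z][[q,t]]$. The twisted form of \eqref{eqn:qde} shows
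  that
  \[
    z \partial_a \big( S(\sigma,z) \, v \big) = S(\sigma,z) \, \nabla_a v \,.
  \]
  Substituting \eqref{eqn:CG} into \eqref{eqn:Ide} and cancelling $S(\sigma,z)$
  gives
  \[
    \nabla_a \nabla_b \, c = \sum_{\beta,i} q^\beta \, C_{\beta,i}(\tau) \,
    F_\beta(\nabla_y) \, \nabla_{\gamma_i} c \,.
  \]
  We now set $z=0$ and then $\tau=0$. By Lemma~\ref{lemma:phi}(b) and the string
  equation, $c$ becomes $1$ and $\bullet_\sigma$ becomes $\bullet$. The result
  is
  \[
    \varphi(a) \bullet \varphi(b) = \sum_{\beta,i} q^\beta \, C_{\beta,i}(0) \,
    \varphi(y)^{y \cdot \beta} \bullet \varphi(\gamma_i) \,.
  \]
  We also have $\varphi(1)=1$ by Lemma~\ref{lemma:phi}(a). Hence
  \[
    Q^\beta a \mapsto q^\beta \, \varphi(y)^{y \cdot \beta} \bullet \varphi(a)
  \]
  is a ring homomorphism $\QH(X) \to \QH_\tw$, and it induces a homomorphism of
  graded $\Lambda$-algebras $B \to \QH_\tw$.

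  At $q=0$, both rings reduce to $H$ and the homomorphism reduces to the
  identity. By the graded Nakayama lemma, both of the $\Lambda$-linear maps
  \[
    H \otimes \Lambda \to B \to \QH_\tw
  \]
  are surjective. Their composition is a surjection of free modules of the same
  finite rank, so both maps are bijective.
\end{proof}


\section{Restriction to the hypersurface}

\subsection{Ambient classes}

The equation of $Y$ defines a section of $E$ whose zero locus is
$\Mb_{0,k}(Y,\beta)$. By \cite{KKP}, the virtual class of this space is the
localized top Chern class of $E$ applied to $[\Mb_{0,k}(X,\beta)]^\vir$. We will
use the fact that localized top Chern classes are multiplicative in exact
sequences. The first consequence is well known. For projective space it is due
to Graber \cite[Prop.~4]{Pan}; see \cite{IMM} for the general case.

\begin{lemma}\label{lemma:restrict}
  The map $j^* : \QH_\tw \to \QH(Y)$ is a ring homomorphism. The subspace $V
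  \otimes \Lambda$ is a module over its image $H^*_\amb(Y) \otimes \Lambda$.
\end{lemma}
\begin{proof}
  On $\Mb_{0,3}(X,\beta)$ we have $E/E' = \ev_3^*L$. The pushforward of
  $[\Mb_{0,3}(Y,\beta)]^\vir$ to $\ev_3^{-1}(Y)$ is therefore
  \[
    \ctop(E') \cap j^! [\Mb_{0,3}(X,\beta)]^\vir \,.
  \]
  The Gysin map $j^!$ commutes with pushforward along $\ev_3$, which gives the
  first claim. The second follows because $V$ is the orthogonal complement of
  $H^*_\amb(Y)$ and the Poincar\'e pairing is invariant under the quantum
  product.
\end{proof}

\subsection{Curves of anticanonical degree one}

The constants $w_\beta$ arose from the mirror map. They also appear in the
following two products, for geometric reasons.

\begin{lemma}\label{lemma:lines}
  Let $\deg q^\beta = 1$, and set $m = y \cdot \beta$.\smallskip

  \noindent{\rm(a)} The coefficient of $q^\beta$ in $y \bullet \pt$ is $-m
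  w_\beta \, \pt$.\smallskip

  \noindent{\rm(b)} For $\alpha \in V$, the coefficient of $q^\beta$ in $j^*y
  \star \alpha$ is $-m w_\beta \, \alpha$.
\end{lemma}
\begin{proof}
  The ample class $c_1(X)-y$ has degree one on $\beta$, so every unpointed genus
  0 stable map of class $\beta$ has domain $\bP^1$. Hence $U =
  \Mb_{0,1}(X,\beta)$ is a $\bP^1$-bundle over $M = \Mb_{0,0}(X,\beta)$, and
  \[
    W = \Mb_{0,2}(X,\beta) = U \times_M U \,.
  \]
  The virtual classes of $U$ and $W$ are pulled back from $M$. Let $\Delta
  \subset W$ be the diagonal divisor, and let $E'' \subset E'$ be the bundle
  with fibers $H^0(\bP^1, u^*L(-p_1-p_2))$. It has rank $m-1$, and
  \begin{equation}\label{eqn:filt}
    E/E' = \ev_2^*L \,, \qquad E'/E'' = \ev_1^*L \otimes \mathcal O(-\Delta) \,.
  \end{equation}
  On $\Delta \cong U$, the filtration by order of vanishing at the marked point
  gives
  \[
    \ctop(E'')|_\Delta = \prod_{k=2}^m (\ev^*y + k\psi) \,.
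  \]
  The virtual dimension of $U$ is $n+m-1$. It follows that
  \begin{equation}\label{eqn:w}
    \ev_* \big( \ctop(E'')|_\Delta \cap [U]^\vir \big) = w_\beta \, [X] \,,
  \end{equation}
  where the coefficient is found by pairing with the point class.

  By the divisor equation and \eqref{eqn:filt}, the coefficient in (a) is the
  point class multiplied by
  \[
    m \int_{[W]^\vir} \ev_1^*\pt \cdot (\ev_1^*y - \Delta) \cdot \ctop(E'') \,.
  \]
  Since $\pt \cup y = 0$, this number equals $-m w_\beta$ by \eqref{eqn:w}.

  For (b), we impose the vanishing of the section of $E$ in three steps. Its
  image in $E/E'$ cuts out $\ev_2^{-1}(Y)$. On this locus it gives a section
  $\eta$ of $E'/E''$, and on the zero locus of $\eta$ it gives a section of
  $E''$. On $\ev_2^{-1}(Y)$, the pullback along $\ev_1$ of the equation of $Y$
  is the product of $\eta$ and the equation of $\Delta$. Intersection with
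  pseudo-divisors is additive \cite[Prop.~2.3]{Ful}. In the homology of
  $\ev_1^{-1}(Y) \cap \ev_2^{-1}(Y)$ we therefore have
  \[
    [\Mb_{0,2}(Y,\beta)]^\vir =
    \ctop(E'') \cap \big( (j \times j)^! [W]^\vir - j^! [U]^\vir \big) \,,
  \]
  where the last term is supported on $\Delta$. Push forward to $Y \times Y$ and
  use \eqref{eqn:w}. We obtain
  \[
    (\ev_1,\ev_2)_* [\Mb_{0,2}(Y,\beta)]^\vir =
    (j \times j)^* \Theta - w_\beta \, [\Delta_Y]
  \]
  for some class $\Theta \in H^*(X \times X)$, where $\Delta_Y$ is the diagonal
  of $Y$. As a correspondence, $(j \times j)^*\Theta$ annihilates $V$, because
  $V$ is orthogonal to the image of $j^*$. Part (b) now follows from the divisor
  equation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Define $\Phi = j^* \circ \varphi$. By Proposition~\ref{prop:B} and
Lemma~\ref{lemma:restrict}, it is a homomorphism with image $H^*_\amb(Y) \otimes
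\Lambda$. We have $\Phi(y) = \wt y$ by Lemma~\ref{lemma:phi}(c).

Extend $\int_X$ and $\int_Y$ linearly over $\Lambda$. We claim that
\begin{equation}\label{eqn:trace}
  \int_X a \bullet \varphi(y) = \int_Y j^*a
  \qquad \text{for all } a \in \QH_\tw \,.
\end{equation}
We may assume that $a \in H$ is homogeneous. Both sides are then elements of
$\Lambda$ of degree $\deg a + 1 - n$, so they vanish unless $\deg a$ is $n-1$ or
$n$. In the first case \eqref{eqn:trace} is the classical projection formula. In
the second case the right side is zero, and the left side is zero by
Lemmas~\ref{lemma:phi}(c) and~\ref{lemma:lines}(a).

The pairing $\int_X a \bullet b$ on $\QH_\tw$ is perfect over $\Lambda$, since
it is homogeneous and reduces to the Poincar\'e pairing at $q=0$. The Poincar\'e
pairing on $H^*_\amb(Y)$ is perfect by \eqref{eqn:ambvan}. By
\eqref{eqn:trace},
\[
  \int_Y j^*a \cup j^*b = \int_Y j^*(a \bullet b)
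  = \int_X \big( a \bullet \varphi(y) \big) \bullet b \,.
\]
Therefore $j^*a=0$ if and only if $a \bullet \varphi(y) = 0$. This proves (a).

Let $\alpha \in V$. By Lemma~\ref{lemma:restrict}, the product $\wt y \star
\alpha$ lies in $V \otimes \Lambda$. Since $V$ is concentrated in one degree,
only monomials $q^\beta$ of degree one can occur in it. Their coefficients
vanish by Lemma~\ref{lemma:lines}(b), which proves (b). When there are no such
monomials, this is the argument used for complete intersections in
\cite[\S 5.2]{BP}.

By (a) and (b), the kernel and cokernel of $\Phi$ are annihilated by $y$. Hence
$\Phi$ gives an isomorphism $B[y^{-1}] \cong \QH(Y)[\wt y^{\,-1}]$. The defining
relations of $B[y^{-1}]$ can be written $q^\beta = Q^\beta y^{-y \cdot \beta}$,
so $B[y^{-1}] = \QH(X)[y^{-1}]$. This proves (c). \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pic1}

From now on $X$ has Picard number one. We have $y = eh$ and $\wt y = e \wt h$,
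and
\[
  B = \QH(X)[q] / \langle Q - e^e q \, h^e \rangle \,.
\]
By Theorem~\ref{thm:general}(c), the map $\Phi$ identifies the graded rings
\[
  G = \QH(X)[h^{-1},Q^{-1}] \ \cong \ \QH(Y)[\wt h^{-1}, q^{-1}] \,,
\]
with $h = \wt h$ and $Q = e^e q \, h^e$. Thus
\begin{equation}\label{eqn:G}
  A_\perp(X) = G/\langle Q-1 \rangle = \bigoplus_{0 \leq k < r} G_k \,, \qquad
  A_\perp(Y) = G/\langle q-1 \rangle = \bigoplus_{0 \leq k < s} G_k \,,
\end{equation}
where $k$ runs over $\frac12 \Z$. Both $A^0_\perp(X)$ and $A^0_\perp(Y)$ are
identified with the algebra $G_0$, in which
\[
  e^e \, h^r/Q = \wt h^s/q \,.
\]
This is the first claim.

Let $p$ be the characteristic polynomial of $h^r/Q$ on $G_0 \oplus G_{1/2}$.
Multiplication by $h$ is an isomorphism $G_k \to G_{k+1}$. On the two spaces
\eqref{eqn:G}, it cyclically permutes $r$ and $s$ copies of $G_0 \oplus
G_{1/2}$, and the return maps are $h^r/Q$ and $\wt h^s/q$. This gives the two
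characteristic polynomials.

The even part of either algebra in \eqref{eqn:G} is obtained from $G_0$ by
adjoining a root of a unit, and odd elements are nilpotent. Each algebra is
therefore semisimple if and only if $G_0$ is reduced and $G_{1/2}=0$. \qed


\section{The radical}

\subsection{Proof of Theorem~\ref{thm:radical}}

Let $O = \QH(X)$, let $\fm \subset O$ be the ideal of elements of positive
degree, and set
\[
  \wh O = O \otimes_{\C[Q]} \C[[Q]] = \prod_k O_k \,, \qquad
  f = Q - e^e h^e \,.
\]
The algebra $O/fO = B/\langle q-1 \rangle$ is finite dimensional by
Proposition~\ref{prop:B}. The ring $T = \wh O/f \wh O$ is its factor on which
$Q$, or equivalently $h$, is nilpotent. Since $T/hT$ is the classical ring
$H^*(X)/\langle h \rangle$, the algebra $T$ is local, with maximal ideal $\fm
T$.

By Theorem~\ref{thm:general}(a), multiplication by $h$ identifies the $B$-module
$H^*_\amb(Y) \otimes \C[q]$ with $hB$. The element $q-1$ acts injectively on the
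graded module $B/hB$. Hence the inclusion $hB \subset B$ remains injective at
$q=1$, and $H^*_\amb(Y) \subset A(Y)$ is the quotient of $O/fO$ by the
annihilator of $h$. Passing to the factors where $h$ is nilpotent, we see that
$R$ is the quotient of $T$ by the annihilator of $h$. In particular,
\begin{equation}\label{eqn:R}
  R \cong hT \qquad \text{as $T$-modules.}
\end{equation}

The kernel of $j^*$ is the kernel of cup product with $h$, which has dimension
$b_n(X) + b_{n-1}(X)$ by the hard Lefschetz theorem. By
Theorem~\ref{thm:general}(b), we have $V \subset \Rad(Y)$. Therefore $\Rad(Y) =
R \oplus V$ and $A_\perp(Y) \subset H^*_\amb(Y)$, and
\[
  \dim R = \dim H^*(X) - b_n(X) - b_{n-1}(X) - sN \,.
\]
The stated formula follows, since $\dim H^*(X) = \dim \Rad(X) + rN$. The unit
$\varepsilon$ of $\Rad(Y)$ is a polynomial in $\wt h$, so it lies in $R$. This
proves (a).

Now let $Y$ be very ample. Parts (b) and (c) are clear if $V=0$, so assume $V
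\neq 0$. We use monodromy, as in \cite{Hu, BP, GLLX}. The fundamental group
$\Gamma$ of the space of nonsingular members of $|Y|$ acts on $A(Y)$ by algebra
automorphisms, and it fixes $H^*_\amb(Y)$. The vanishing cycles span $V$ and are
conjugate up to sign \cite[\S 3.2]{Voi}. Every non-zero element of $V$ pairs
non-trivially with some vanishing cycle. By the Picard--Lefschetz formula, $V$
is thus an irreducible complex representation of $\Gamma$ with no non-zero fixed
vector.

Let $\fn \subset R$ be the maximal ideal, with residue map $\chi : R \to \C$.
Since $\fn$ is nilpotent, $\fn V$ is a proper $\Gamma$-stable subspace of $V$.
Hence $\fn V = 0$. Let $\xi \in R$ be defined by $\int_Y \xi \star a = \chi(a)$
for all $a \in R$. It spans the socle of $R$ and has integral one. For $\alpha,
\alpha' \in V$ and $a \in R$ we have
\[
  \int_Y \alpha \star \alpha' \star a = \chi(a) \int_Y \alpha \cup \alpha' \,.
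\]
It follows that
\begin{equation}\label{eqn:mu}
  \alpha \star \alpha' = \Big( \int_Y \alpha \cup \alpha' \Big) \, \xi
  + \mu(\alpha,\alpha')
\end{equation}
for a $\Gamma$-equivariant bilinear map $\mu : V \times V \to V$.

Suppose that $\dim R = 1$. The nilradical of $\Rad(Y) = \C \varepsilon \oplus V$
is $\Gamma$-stable and does not contain $\varepsilon$, so it is $0$ or $V$. By
\eqref{eqn:mu}, $V$ is not an ideal. The nilradical is therefore zero, which
proves (b).

Suppose that $\dim R \geq 2$. Then $\xi \in \fn$, and $\fn$ is an ideal of
$\Rad(Y)$. Modulo $\fn$, the space $V$ is an ideal with product $\mu$, so $\mu$
is associative. The nilradical of $(V,\mu)$ is $0$ or $V$. If it were zero, then
$(V,\mu)$ would be a product of fields, and its unit would be fixed by $\Gamma$.
Hence $(V,\mu)$ is nilpotent. The span of the values of $\mu$ is then a proper
$\Gamma$-stable subspace, so $\mu=0$. This proves (c). \qed

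\subsection{Proof of Theorem~\ref{thm:ss}}

The main step is to decide when $R$ has dimension at most one.

\begin{prop}\label{prop:small}
  Assume that $r<n$. Then $\dim R \leq 1$ if and only if $e=1$, $n \leq 2r-1$,
  and $h$ is invertible in $A(X)$. If these conditions hold and $n \leq 2r-2$,
  then $\Rad(Y) = 0$.
\end{prop}
\begin{proof}
  By \eqref{eqn:R}, the inequality $\dim R \leq 1$ is equivalent to
  \begin{equation}\label{eqn:small}
    \fm h \subset f \wh O \,.
  \end{equation}
  The ring $\wh O$ is free of finite rank over $\C[[Q]]$, and $\wh O/f \wh O$ is
  finite dimensional. Multiplication by $f$ is therefore injective on $\wh O$.

  Assume \eqref{eqn:small}. Since $Q \in \fm$, we can write
  \begin{equation}\label{eqn:u}
    Qh = (Q - e^e h^e) \, v \,, \qquad v = \sum_k v_k \in \wh O \,.
  \end{equation}
  For $a \in \fm$, choose $b \in \wh O$ with $ah = fb$. Then $f(av - Qb) = 0$,
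  so $av \in Q \wh O$. The image of $v$ in $\wh O/Q \wh O = H^*(X)$ is thus
  annihilated by all classes of positive degree. By Poincar\'e duality it is a
  multiple of the point class, so
  \begin{equation}\label{eqn:div}
    v_k \in QO \qquad \text{for all } k \neq n \,.
  \end{equation}
  Since $r<n$, we see that $v_k = 0$ for $k<r$ and $v_r \in \C Q$.

  We have $r \geq 2$, so $r+1 < 2r$. In degree $r+1$, the left side of
  \eqref{eqn:u} is non-zero and $Qv$ does not contribute. This forces $e=1$ and
  $v_r = -Q$. In degree $2r$, equation \eqref{eqn:u} now reads
  \[
    h \, v_{2r-1} = -Q^2 \,.
  \]
  Hence $h$ is invertible in $A(X)$. If $n \neq 2r-1$, then \eqref{eqn:div}
  gives $v_{2r-1} = Qa$ with $a \in H^{2r-2}(X)$ and $h \star a = -Q$. It
  follows that $a \neq 0$ and $h \cup a = 0$, so $n \leq 2r-2$ by the hard
  Lefschetz theorem. In either case $n \leq 2r-1$.

  Conversely, assume that the three conditions hold. By homogeneity, $h$ is
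  invertible in $O[Q^{-1}]$. The element $\theta = Q/h$ has degree $r-1 \geq 1$.
  Since $n \leq 2r-1$, it has the form
  \[
    \theta = a + \kappa \, Q^{-1} \pt \,, \qquad
    a \in H^{2r-2}(X) \,, \quad \kappa \in \C \,,
  \]
  where $\kappa=0$ if $n \leq 2r-2$. We have $\fm \star \pt \subset QO$, and
  therefore $\theta \fm \subset \fm$. Since $f = -h(1-\theta)$, every $x \in
  \fm$ satisfies
  \[
    xh = -f \sum_{k \geq 0} \theta^k x \ \in f \wh O \,.
  \]
  This proves \eqref{eqn:small}. If $n \leq 2r-2$, then $\theta \in \fm$ and the
  same identity holds for $x=1$. Hence $hT=0$, and $\Rad(Y)=0$ by
  Theorem~\ref{thm:radical}(a).
\end{proof}

If $A(Y)$ is semisimple, then $R$ is a reduced quotient of the local algebra
$T$, so $\dim R \leq 1$. Proposition~\ref{prop:small} gives (i) and (ii) and
shows that $A(X) = A_\perp(X)$. This algebra is semisimple by
Theorem~\ref{thm:main}.

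Conversely, assume (i), (ii), and (iii). Then $A_\perp(Y)$ is semisimple by
Theorem~\ref{thm:main}. For $n \leq 2r-2$, we have $\Rad(Y)=0$ by
Proposition~\ref{prop:small}. For $n = 2r-1$, we have $\dim R \leq 1$, and
$\Rad(Y)$ is zero or semisimple by Theorem~\ref{thm:radical}(a),(b). \qed

\subsection{Linear sections}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
  By deformation invariance, we may assume that the linear section is the last
  term of a chain $X = X_0 \supset X_1 \supset \dots \supset X_k$ of general
  hyperplane sections. The variety $X_i$ has Picard number one, dimension $n_i =
  n-i$, and index $r_i = r-i < n_i$. Moreover,
  \[
    2r_i - n_i = 2r-n-i \,.
  \]
  If $A(X_k)$ is semisimple, then Theorem~\ref{thm:ss}(ii) for $X_{k-1}$ gives
  $k \leq 2r-n$.

  Conversely, let $k \leq 2r-n$. For $i \leq k-2$ we have $n_i \leq 2r_i-2$ and
  $r_{i+1} \geq 2$. By Proposition~\ref{prop:small} and Theorem~\ref{thm:main},
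  condition (iii) then passes from $X_i$ to $X_{i+1}$. It therefore holds for
  $X_{k-1}$, and Theorem~\ref{thm:ss} applies to $X_k \subset X_{k-1}$.
\end{proof}

\begin{example}
  Let $X = \Gr(l,m)$ with $2 \leq l \leq m/2$ and $m \geq 5$. We have $n =
  l(m-l)$ and $r=m$. The algebra $A(X)$ is semisimple, and the eigenvalues of
  $h$ are the sums of $l$ distinct $m$-th roots of $(-1)^{l-1}$ \cite{ST}. The
  inequality $n<2r$ holds only for $l=2$, and for $l=3$ with $m \leq 8$. In
  these cases, a vanishing sum exists exactly when $l$ divides $m$. The Fano
  linear sections of dimension at least 3 with semisimple small quantum
  cohomology are therefore the following.\medskip

  \begin{center}
  \begin{tabular}{|c|c|}
    \hline
    $X$ & codimension \\
    \hline
    $\Gr(2,m)$, $m$ odd & at most $4$ \\
    $\Gr(3,7)$ & at most $2$ \\
    $\Gr(3,8)$ & $1$ \\
    \hline
  \end{tabular}
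  \end{center}
  \medskip

  \noindent In codimension one, this recovers \cite[Thm.~1.3(2)]{GLLX}.
\end{example}

\begin{example}
  Let $X = \OG(5,10)$ be the spinor tenfold, with $n=10$ and $r=8$. By the
  presentation in \cite{KT}, the algebra $A(X)$ has 16 distinct characters. Up
  to a common non-zero factor, their values on $h$ are
  \[
    \pm 1 \pm \zeta \pm \zeta^2 \pm \zeta^3 \,,
  \]
  where $\zeta$ is a primitive 8th root of unity. None of these numbers is zero.
  All nonsingular linear sections of $X$ of dimension at least 4 therefore have
  semisimple small quantum cohomology.
\end{example}

\begin{example}
  For $\Gr(2,5)$, the polynomial of Theorem~\ref{thm:main} is $p(t) =
  t^2-11t-1$. Let $X$ be a nonsingular linear section of dimension 3, and let $Y
  \subset X$ be a nonsingular hyperplane section, a del Pezzo surface of degree
  5. Here $s=1$, and $w=3$ is the number of lines through a general point of
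  $X$. The characteristic polynomial of $c_1(Y)+3$ on $A(Y)$ is
  \[
    t^5 \, (t^2-11t-1) \,.
  \]
  We have $\dim R = 1$ and $\dim V = 4$, so $\Rad(Y) \cong \C^5$ by
  Theorem~\ref{thm:radical}(b). Associativity forces the map $\mu$ of
  \eqref{eqn:mu} to be non-zero in this case. Thus the formula of
  Theorem~\ref{thm:radical}(c) can fail when $\dim R = 1$.
\end{example}

\end{document}
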